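\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cone}{\operatorname{Cone}}
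\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde\varepsilon}
\newcommand{\tB}{\widetilde B}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\mathsf a}

\title{A functorial surgery formula for equivariant knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every knot $K\subset S^3$ and every slope $p/q$, we construct a canonical homotopy equivalence between the Heegaard Floer complex of $S^3_{p/q}(K)$ and the Ozsv\'ath--Szab\'o mapping cone. This one equivalence intertwines the actions of all symmetries of $K$, the conjugation map $\iota$, and the maps induced by concordances. Outside the range of large surgeries, symmetries and $\iota$ had been treated only by separate formulas, which do not determine the composite $\iota\tau$. We also show that, for every positive integer surgery, the large surgery complex $A_0(K)$ is a summand of the Floer complex, compatibly with all of these maps. As applications, we compute the $\iota\tau$-correction terms of positive rational surgeries and the invariants of surgeries on slice disks.
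\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be an orientation-preserving diffeomorphism of $S^3$ that carries a knot $K$ to itself. It extends over every Dehn surgery on $K$. It therefore induces both a map $\tau_K$ on the knot Floer complex and a map $\tau$ on $\CF^-(S^3_{p/q}(K))$. The same complexes carry the conjugation maps $\iota_K$ and $\iota$ of Hendricks and Manolescu \cite{HM}. In work on corks \cite{DHM} and equivariant concordance \cite{DMS} the two kinds of action are used together, because $\iota\tau$ can detect more than $\iota$ and $\tau$ do separately.

Mallick \cite[Theorem 1.1]{Mal} proved that if $\tau$ has order two and $p\ge g(K)$, then the large surgery isomorphism $\CF^-(S^3_p(K),[0])\simeq A_0(K)$ intertwines $\tau$ with $\tau_K$; see also \cite[Lemma 2.3]{DMZ}. The same isomorphism intertwines $\iota$ with $\iota_K$ \cite{HM}, so he obtained a formula for $\iota\tau$ as well \cite[Corollary 1.3]{Mal}.

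For general slopes there are two separate results. Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ} computed $\iota$ from the mapping cone. Hendricks, Mallick, Stoffregen and Zemke \cite{HMSZ} did the same for symmetries, and they remark that their naturality theorem does not appear well adapted to $\iota$. The two papers construct their identifications with the mapping cone in different ways, and knowing $\iota$ and $\tau$ each up to conjugacy does not determine $\iota\tau$. In this article we show that one identification works for both, and for concordances too.

\subsection{Equivariant surgery formula}
Write $\F=\Z/2$. All Floer complexes of closed $3$-manifolds have coefficients in $k=\F[[U]]$. For coprime $p,q$ with $q>0$, the mapping cone of Ozsv\'ath and Szab\'o \cite{OSint,OSrat} is
\[
\X_{p/q}(K)=\Cone\Big(\prod_{i\in\Z}A_{\lfloor i/q\rfloor}(K)\longrightarrow\prod_{i\in\Z}k\Big),
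\]
where the $i$th factor on the left maps to the factors $i$ and $i+p$ on the right. A map $f_K$ of knot Floer complexes, of the kind considered below, determines a map $\X(f_K)$ of mapping cones by the explicit formula \eqref{eq:Xf}.

\begin{theorem}\label{main}
Fix $p/q\in\Q$. For every knot $K\subset S^3$ there is a homotopy equivalence $\Theta_K$, canonical up to homotopy, such that
\[
\begin{tikzcd}[column sep=large]
\CF^-(S^3_{p/q}(K))\arrow{r}{f_{p/q}}\arrow{d}{\Theta_K}&\CF^-(S^3_{p/q}(K'))\arrow{d}{\Theta_{K'}}\\
\X_{p/q}(K)\arrow{r}{\X(f_K)}&\X_{p/q}(K')
\end{tikzcd}
\]
commutes up to homotopy whenever $f\colon K\to K'$ is a composite of:
\begin{enumerate}
\item orientation-preserving diffeomorphisms of $S^3$, of any order, which may preserve or reverse the orientation of the knot;
\item the conjugation $\iota$;
\item concordances in integer homology cobordisms from $S^3$ to itself.
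\end{enumerate}
The map $\Theta_K$ respects the splitting over $\spinc$ structures and, for $p\neq0$, the absolute gradings.
\end{theorem}

In particular, Mallick's formula for $\iota\tau$ extends to all slopes and all $\spinc$ structures. For a concordance, $f_{p/q}$ is the map of the homology cobordism obtained by surgery along the annulus. The closest earlier result we know for concordances is due to Guth and Kang \cite{GK}. They compute the map of a concordance exterior on the hat version of bordered Floer homology from the knot Floer map.

The proof does not follow each symmetry through the construction of the mapping cone. It uses two cobordism maps, one out of the Floer complex of the surgery and one into it. Both are natural by Zemke's link Floer TQFT. The first is the usual large surgery map, and by itself it does not determine the action. A parity argument (Proposition~\ref{rigid}) shows that the two together do. To locate both maps in the mapping cone we use Zemke's proof of the surgery formula \cite{Zsurg}.

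\subsection{Correction terms}
Put $c=(q-1)/2$, and write $[i]$ for the $\spinc$ structure corresponding to the factors with index congruent to $i$ modulo $p$. For integer surgeries, $c=0$. The next theorem says how much of the large surgery formula survives for small positive slopes.

\begin{theorem}\label{retract}
Let $p/q>0$ with $q$ odd. After a grading shift independent of $K$, there are grading-preserving chain maps
\[
A_0(K)\longrightarrow \CF^-(S^3_{p/q}(K),[c])\longrightarrow A_0(K)
\]
whose composite is homotopic to the identity. Both maps induce isomorphisms on homology after inverting $U$, and both commute up to homotopy with every $f$ in Theorem~\ref{main}.
\end{theorem}

Proposition~\ref{section} gives a version for all $q$ and all $\spinc$ structures. Local equivalences for $\iota$ alone and for $\tau$ alone are in \cite{HHSZ} and \cite{HMSZ}. Let $\underline d_{\iota\tau}$ and $\bar d_{\iota\tau}$ be the correction terms of \cite{DHM,Mal}, normalized to vanish for $S^3$, and let $\mathbb U$ be the unknot.

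\begin{corollary}\label{dinv}
Let $p/q>0$. If $\tau$ is a strong inversion of $K$ and $|i-c|\le p/2$, then
\[
\underline d_{\iota\tau}(S^3_{p/q}(K),[i])=d(S^3_{p/q}(\mathbb U),[i])+\underline d_{\iota\tau}(A_{\lfloor i/q\rfloor}(K)),
\]
and likewise for $\bar d_{\iota\tau}$. If $\tau$ is $2$-periodic, the same formulas hold for $q$ odd and $i=c$.
\end{corollary}

Every $\spinc$ structure has a representative with $|i-c|\le p/2$. We grade $A_s$ by $\mathrm{gr}_w$ for $s\ge0$ and by $\mathrm{gr}_z$ for $s\le0$.

\subsection{Computations}
Since $\iota$ and $\tau$ are now computed on the same complex, they can be compared as maps. The following strengthens \cite[Proposition 1.5]{Mal}, which gives a local equivalence for large surgeries on mirrors of torus knots.

\begin{corollary}\label{lspace}
Let $K$ be an L-space knot, or the mirror of one, with a strong inversion $\tau$. Then $\tau\simeq\iota$ on $\CF^-(S^3_{p/q}(K))$ for every $p/q\in\Q$.
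\end{corollary}

\subsection{Concordance}
A slice disk $D$ for $K$ in a homology ball has a knot Floer invariant $t_D\in H_*(A_0(K))$. Performing $1/n$-surgery along $D$ gives a homology ball, with a relative invariant $t_{D,n}\in\HF^-(S^3_{1/n}(K))$.

\begin{corollary}\label{disks}
For each $n\ge1$ there is a split injection $H_*(A_0(K))\to\HF^-(S^3_{1/n}(K))$ that sends $t_D$ to $t_{D,n}$ for every $D$. Hence $t_{D,n}=t_{D',n}$ for one $n\ge 1$ if and only if this holds for all $n\ge1$, if and only if $t_D=t_{D'}$.
\end{corollary}

We prove the surgery formula for framed knots in any L-space (Theorem~\ref{morse}). Some such hypothesis is needed: in Example~\ref{sharp} the knot Floer map does not determine the map on the surgery. For diffeomorphisms alone, \cite{HMSZ} also treats links in arbitrary $3$-manifolds, using more data, and our method does not reach that setting. All our diagrams commute up to homotopy, and we make no claim about higher coherence.

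\subsection{Organization}
Section~\ref{s:actions} defines the actions and the two cobordism maps. Section~\ref{s:cone} defines $\X(f_K)$ and proves the rigidity statement. Theorem~\ref{main} is proved in Section~\ref{s:formula}. Section~\ref{s:local} proves Theorem~\ref{retract} and its corollaries, and Section~\ref{s:examples} contains examples.

\section{Actions induced by symmetries and concordances}\label{s:actions}

\subsection{Knot Floer complexes}
Let $R=\F[\cU,\cV]$ and $U=\cU\cV$. A map of $R$-modules is \emph{skew} if it exchanges the actions of $\cU$ and $\cV$. Unless a $\spinc$ structure is named, complexes and cobordism maps are summed over all $\spinc$ structures.

Let $\nu=S^1\times D^2\subset\mathbb C^2$, with the involution $e(x,y)=(\bar x,\bar y)$. A \emph{framed knot} is an orientation-preserving embedding of $\nu$ in a $3$-manifold $Y$. Its core $K$ has basepoints $w=(\sqrt{-1},0)$ and $z=e(w)$. Let $\mu,\lambda\in H_1(Y\setminus K)$ be the classes of the meridian and of $S^1\times\{1\}$. Except in Example~\ref{sharp}, $Y$ is an L-space.

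The complex $C=\CFK(Y,K)$ is free and finitely generated over $R$, and its differential weights a disk by $\cU^{n_w}\cV^{n_z}$. It is $\Z/2$-graded. It is also graded by the $H_1(Y\setminus K)$-torsor $\cS$ of relative $\spinc$ structures, with $\cV$ of degree $\mu$ and $\cU$ of degree $-\mu$. For $\xi\in\cS$, set
\[
A_\xi=C_\xi,\qquad B_\xi=(\cV^{-1}C)_\xi,\qquad \tB_\xi=(\cU^{-1}C)_\xi .
\]
The last two are Floer complexes of $Y$, computed with $w$ and with $z$ respectively. Each is therefore homotopy equivalent to $\F[U]$, in even degree. We also need the cone
\[
A'_\xi=A_\xi\oplus B_\xi\oplus\tB_\xi,\qquad
\partial(a,b,\tilde b)=(\partial a,\ \partial b+a,\ \partial\tilde b+a),
\]
in which the parity of the last two summands is reversed. We complete these $\F[U]$-complexes at $U$ without changing notation, and put $\bA=\prod_\xi A_\xi$. For a Seifert-framed knot in $S^3$ we have $\cS=\Z$, and $A_s$ is the large surgery complex.

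\begin{definition}\label{local}
A \emph{local map} $f\colon C_0\to C_1$ is an even chain map, $R$-linear or skew, together with a bijection $\bar f\colon\cS_0\to\cS_1$, such that:
\begin{enumerate}
\item $f(A_\xi)\subset A_{\bar f\xi}$;
\item $\bar f(\xi+\mu)=\bar f\xi\pm\mu$ and $\bar f(\xi+\lambda)=\bar f\xi\pm\lambda$, with minus signs exactly when $f$ is skew;
\item $f$ restricts to a homotopy equivalence on each $B_\xi$ and each $\tB_\xi$.
\end{enumerate}
\end{definition}

A local map induces maps on $\bA$ and $A'_\xi$, which we also call $f$. A skew map exchanges the last two coordinates of $A'_\xi$. Linear or skew homotopies induce homotopies on these complexes.

\subsection{Morphisms of knots}
Let $Y_\lambda$ be the result of surgery on $S^1\times\{1/2\}\subset\nu$ with framing $\lambda$. This surgery changes $\nu$ into another solid torus $\nu'$, and changes $K$ into an unknot $K^\circ$ that bounds a disk in $\nu'$. The construction is symmetric under $e$. We take the center of the disk as basepoint and write $X(K)=\CF^-(Y_\lambda)$.

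A \emph{morphism} $f$ of framed knots is a composite of the following three kinds. Each induces a map $f_K$ of knot Floer complexes and a map $f_\lambda$ of the complexes $X$.

\begin{itemize}
\item A \emph{concordance} is an integer homology cobordism $W$ from $Y_0$ to $Y_1$, with an embedding of $\nu\times[0,1]$ that extends the given embeddings at the ends. The map $f_K$ is the link cobordism map \cite{Zlink} of the core annulus, with dividing arcs $\{(\pm1,0)\}\times[0,1]$. Replacing $\nu\times[0,1]$ by $\nu'\times[0,1]$ gives a homology cobordism $W_\lambda$ with a path between the basepoints, and $f_\lambda$ is its cobordism map.
\item \emph{Reversal} goes from $K$ to the knot $K^r$ obtained by precomposing the embedding with $e$. The map $f_K$ is the tautological skew isomorphism that exchanges the names of $w$ and $z$. The two knots have the same surgery, and $f_\lambda=\id$.
\item \emph{Conjugation} goes from $K$ to itself, with $f_K=\iota_K$ and $f_\lambda=\iota$.
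\end{itemize}

An orientation-preserving diffeomorphism of $S^3$ carrying $K$ to $K'$ can be isotoped so that it restricts to $\id$ or $e$ on $\nu$. In the first case its mapping cylinder is a concordance. In the second it is a concordance followed by a reversal. This recovers the maps $\tau_K$ of \cite[Section 2]{Mal}; for a periodic symmetry we use the basepoint-moving isotopy chosen there.

For knots in $S^3$ we define $f_{p/q}$ in the same way as $f_\lambda$, with $\nu'$ the solid torus of the $p/q$-filling. If $p\ne0$, then $f_{p/q}$ does not depend on the path between basepoints \cite{Zgraph}.

We use the following properties of link cobordism maps. They are invariant under diffeomorphisms and satisfy the composition law \cite[Theorems A and B]{Zlink}. They commute with the tautological conjugation map, provided the $w$- and $z$-regions of the surface are exchanged \cite[Theorem 1.3]{Zsum}. The map $\iota_K$ is tautological conjugation followed by a half twist along $K$. For a cobordism built from handles attached away from the knot, this half twist extends over the annulus and exchanges the regions back. Hence
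\begin{equation}\label{eq:conj}
\text{the map of such a cobordism commutes with $\iota_K$ up to homotopy.}
\end{equation}

\begin{lemma}\label{islocal}
For every morphism $f$, the map $f_K$ is local.
\end{lemma}

\begin{proof}
Reversal and conjugation are skew homotopy equivalences with the required effect on $\cS$. For a concordance, $W\setminus(\nu\times[0,1])$ is a homology cobordism between the knot exteriors. It identifies their relative $\spinc$ structures and their classes $\mu$ and $\lambda$. The map $f_K$ is a composite of maps for handles attached to the exterior, so it respects this identification; compare \cite{JM}. On $B_\xi$ and $\tB_\xi$ it is the cobordism map of $W$. That map preserves gradings and is an isomorphism on $\HF^\infty$. The two ends are L-spaces with equal $d$-invariants, so it is an isomorphism on $\HF^-$.
\end{proof}

\subsection{Two cobordism maps}
A Heegaard diagram with $w$ and $z$ adjacent identifies $\CFK(Y_\lambda,K^\circ)$ with $X(K)\otimes_{\F[U]}R$. A morphism of $K$ gives a morphism of $K^\circ$, and
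\begin{equation}\label{eq:unknot}
f_{K^\circ}\simeq f_\lambda\otimes\id\qquad\text{or}\qquad f_{K^\circ}\simeq f_\lambda\otimes(\cU\leftrightarrow\cV),
\end{equation}
according as $f_K$ is linear or skew. For reversal this is immediate. For a concordance, all handle attachments and Heegaard moves can be made outside a ball containing the disk. For conjugation, the half twist of $K^\circ$ is isotopic, relative to $K^\circ$, to a rotation of this ball. The rotation is isotopic to the identity relative to the basepoint.

The trace of the surgery, with the product annulus on $K$, is a decorated cobordism $P$ from $(Y,K)$ to $(Y_\lambda,K^\circ)$. The dual $2$-handle gives a decorated cobordism $P^\dagger$ in the other direction. Define
\[
\Gamma\colon X(K)\to\bA,\qquad \Gamma(x)=F_{P^\dagger}(x\otimes1).
\]
Let $\pr$ be the projection of $\F[\cU^{\pm1},\cV^{\pm1}]$ onto the span of the powers of $U$. It maps both $\cV^{-1}R$ and $\cU^{-1}R$ into $\F[U]$. Hence we may define chain maps
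\[
\Gamma'_\xi\colon A'_\xi\to X(K),\qquad \Gamma'_\xi(a,b,\tilde b)=(\id\otimes\pr)\,F_P(b+\tilde b).
\]
The $\spinc$ structures on the trace correspond bijectively to $\cS$. Only one of them contributes to each component of $\Gamma$, and only one to each $\Gamma'_\xi$.

\begin{lemma}\label{natural}
For every morphism $f$ we have $\Gamma f_\lambda\simeq f_K\Gamma$ and $f_\lambda\Gamma'_\xi\simeq\Gamma'_{\bar f\xi}f_K$.
\end{lemma}

\begin{proof}
The element $1\in R$ and the map $\pr$ are invariant under $\cU\leftrightarrow\cV$. By \eqref{eq:unknot}, it therefore suffices to show that $F_P$ and $F_{P^\dagger}$ intertwine $f_K$ and $f_{K^\circ}$ up to linear or skew homotopy.

For conjugation this is \eqref{eq:conj}. For reversal, a Heegaard triple for $P$ or $P^\dagger$ becomes one for the reversed knot when $w$ and $z$ are renamed. For a concordance, note that $P$ is a product outside $\nu$. Let $P_\nu$ be its part over $\nu$, a cobordism from $\nu$ to $\nu'$ that is a product on the boundary. Both $W\cup P$ and $P\cup W_\lambda$ are diffeomorphic, as decorated cobordisms, to the union of $W\setminus(\nu\times[0,1])$ and $P_\nu$. Now apply diffeomorphism invariance and the composition law. The same argument applies to $P^\dagger$.
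\end{proof}

\section{The action on the mapping cone}\label{s:cone}

This section is algebraic. It applies to any finitely generated free complex that is graded like $C$ and homotopy equivalent to it. All complexes are $\Z/2$-graded, and chain maps are even.

\subsection{The mapping cone}
Before completing, choose homotopy equivalences
\[
\eps\colon B_\xi\to\F[U],\qquad\teps\colon\tB_\xi\to\F[U]
\]
for every $\xi$. They are unique up to homotopy, since $1$ is the only unit of $\F[U]$. Let $\bB=\prod_\xi k\cdot\one_\xi$, placed in odd degree. The mapping cone is $\X=\bA\oplus\bB$, with $\partial\one_\xi=0$ and
\[
\partial_\X a=\partial a+\eps(a)\one_\xi+\teps(a)\one_{\xi+\lambda}\qquad(a\in A_\xi).
\]
There is a projection $\pi\colon\X\to\bA$, and there are chain maps
\[
\pi'_\xi\colon A'_\xi\to\X,\qquad\pi'_\xi(a,b,\tilde b)=a+\eps(b)\one_\xi+\teps(\tilde b)\one_{\xi+\lambda}.
\]

Let $f$ be a local map. If $f$ is linear, set $\X(f)\one_\xi=\one_{\bar f\xi}$ and choose homotopies
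\[
\eps f+\eps=H\partial\ \text{ on }B_\xi,\qquad\teps f+\teps=\widetilde H\partial\ \text{ on }\tB_\xi.
\]
If $f$ is skew, set $\X(f)\one_\xi=\one_{\bar f\xi+\lambda}$ and choose homotopies
\[
\teps f+\eps=H\partial\ \text{ on }B_\xi,\qquad\eps f+\teps=\widetilde H\partial\ \text{ on }\tB_\xi.
\]
These exist by the uniqueness of $\eps$ and $\teps$. In both cases put
\begin{equation}\label{eq:Xf}
\X(f)a=f(a)+H(a)\,\X(f)\one_\xi+\widetilde H(a)\,\X(f)\one_{\xi+\lambda}\qquad(a\in A_\xi).
\end{equation}
The homotopy relations say that $\X(f)$ is a chain map. Maps of this shape appear in \cite{HHSZ} for $\iota_K$ and in \cite{HMSZ} for symmetries. We have
\begin{equation}\label{eq:compat}
\pi\X(f)=f\pi,\qquad\X(f)\pi'_\xi\simeq\pi'_{\bar f\xi}f,
\end{equation}
where the homotopy is $(a,b,\tilde b)\mapsto H(b)\X(f)\one_\xi+\widetilde H(\tilde b)\X(f)\one_{\xi+\lambda}$.

\subsection{Rigidity}
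We show that \eqref{eq:compat} determines $\X(f)$.

\begin{lemma}\label{parity}
Let $\delta\colon M\to M'$ be a chain map, where $M'$ is homotopy equivalent to a finitely generated free $k$-complex. Suppose that, up to homotopy, $\delta$ factors through a complex concentrated in even degree, and also through one concentrated in odd degree. Then $\delta\simeq0$.
\end{lemma}

\begin{proof}
We may assume that $M'$ is finitely generated and free. Its cycles $Z_j\subset M'_j$, for $j\in\Z/2$, are direct summands, because $k$ is a principal ideal domain. Write $M'_j=Z_j\oplus Q_j$. Then $M'$ is the direct sum of the complexes
\[
M^{\mathrm{ev}}=(Q_1\to Z_0),\qquad M^{\mathrm{odd}}=(Q_0\to Z_1).
\]
A chain map from a complex concentrated in even degree takes values in $Z_0$. Hence the $M^{\mathrm{odd}}$-component of $\delta$ is null-homotopic. The other factorization shows the same for the $M^{\mathrm{ev}}$-component.
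\end{proof}

Say that finitely many chain maps $u_\xi\colon A'_\xi\to M$ \emph{cover} $M$ if the cone of $\bigoplus A'_\xi\to M$ is homotopy equivalent to a complex concentrated in even degree.

\begin{lemma}\label{cover}
The complex $\X$ is homotopy equivalent to a finitely generated free complex, and it is covered by finitely many of the maps $\pi'_\xi$.
\end{lemma}

\begin{proof}
The group $H_1(Y\setminus K;\Q)$ is spanned by $\mu$. Choose an affine function $\al\colon\cS\to\Q$ with $\al(\xi+\mu)=\al(\xi)+1$, and let $\ell=\al(\xi+\lambda)-\al(\xi)$. Take $n\ge|\ell|$ larger than $|\al|$ on the degrees of all generators of $C$. Let $I$ be the finite set where $|\al|\le n$.

If $\al(\xi)>n$, then $A_\xi=B_\xi$ and $A_\xi\subset U\tB_\xi$. If $\al(\xi)<-n$, the same holds with $B_\xi$ and $\tB_\xi$ exchanged. So for $\xi\notin I$ we may replace $A_\xi$ by $k$. Modulo $U$, the differential then maps these copies of $k$ isomorphically onto the factors $k\one_\zeta$ with $\al(\zeta)>n$ or $\al(\zeta-\lambda)<-n$. By completeness we may cancel them, and this changes the rest of the differential only by multiples of $U$. What remains is finitely generated. It consists of the $A_\xi$ with $\xi\in I$, and of certain $\one_\zeta$, each of which has $\zeta\in I$ or $\zeta-\lambda\in I$.

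Now form the cone of $\bigoplus_{\xi\in I}\pi'_\xi$, and cancel the identity arrows $A_\xi\to A_\xi$. The result is $\X$ with $A_\xi$ replaced, for $\xi\in I$, by $B_\xi\oplus\tB_\xi\simeq k^2$. This $k^2$ is in even degree, and its basis vectors map to $\one_\xi$ and $\one_{\xi+\lambda}$. After the cancellation in the previous paragraph, we are left with a map from an even free module to an odd one, both of finite rank, that is surjective modulo $U$. It is therefore split surjective, and its cone is homotopy equivalent to its kernel, which is even.
\end{proof}

\begin{proposition}\label{rigid}
Let $M$ be covered by maps $u_\xi$, and let $\delta\colon M\to\X$ be a chain map. If $\pi\delta\simeq0$ and $\delta u_\xi\simeq0$ for all $\xi$, then $\delta\simeq0$.
\end{proposition}

\begin{proof}
Since $\pi\delta\simeq0$, the map $\delta$ is homotopic to a map into $\ker\pi=\bB$, which is concentrated in odd degree. Since each $\delta u_\xi$ is null-homotopic, $\delta$ extends over the cone of $\bigoplus u_\xi$. Up to homotopy equivalence, that cone is concentrated in even degree. Apply Lemmas~\ref{parity} and~\ref{cover}.
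\end{proof}

Thus $\X(f)$ is the only chain map, up to homotopy, that satisfies \eqref{eq:compat}. It follows that $\X(f)$ depends only on the homotopy class of $f$, and that $\X(fg)\simeq\X(f)\X(g)$. Taking $f=\id$ identifies the cones given by different choices of $\eps$ and $\teps$.

\section{Equivariant surgery formula}\label{s:formula}

\subsection{A model for the surgery formula}
We recall the construction of \cite[Sections 1.1 and 1.2]{Zsurg} in coordinates. There is a Heegaard surface $\Sigma=T\#\Sigma_0$, where $T=\mathbb R^2/\Z^2$, with sets of attaching curves $\alpha,\gamma,\beta_0,\beta_1,\gamma'$. On $\Sigma_0$, the last four sets are small Hamiltonian translates of one another. In $T$ they consist of
\[
\gamma=\{y=0\},\qquad\beta_0=\{x=0\},\qquad\beta_1=\{x=\tfrac12-\tfrac35\sin2\pi y\},
\]
and a small translate $\gamma'$ of $\gamma$, meeting it in two points with $0<x<\frac12$. The basepoints $w$ and $z$ lie just to the left and right of $(0,\frac12)$. The curves $\alpha$ miss the segment between them, and the connected sum is taken near $w$.

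The diagram $(\Sigma,\alpha,\beta_0,w,z)$ represents $K$, and $\gamma$ is its longitude $\lambda$. Thus $(\alpha,\gamma,\beta_0)$ and $(\alpha,\beta_0,\gamma')$ are Heegaard triples for $P^\dagger$ and $P$. The whole diagram is taken weakly admissible for $w$ alone and for $z$ alone.

Let $y_1$ be the least positive solution of $\sin2\pi y=\frac56$, and put
\[
\theta_v=(0,y_1),\qquad\theta_h=(1,-y_1).
\]
These points lie in $\beta_0\cap\beta_1$ and have the same intersection sign. Let $\Delta_v$ be the triangle bounded by $\gamma,\beta_0,\beta_1$ with vertices $(0,0)$, $(\frac12,0)$, $\theta_v$. Let $\Delta_h$ be its image under rotation by $\pi$ about $(\frac12,0)$. After replacing $y$ by $-y$ if necessary, these triangles have the holomorphic orientation for the cyclic order $(\gamma,\beta_0,\beta_1)$. An intersection point in $T$ will stand for its product with the top-degree generator on $\Sigma_0$.

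The coefficient modules are $E_0=\F[[\cU,\cV]]$ on $\beta_0$, $E_1=\prod_{j\in\Z}k\,t^j$ on $\beta_1$, and $k$ on the other curves. A Floer morphism is an intersection point together with a map of coefficient modules. A polygon $\psi$ composes the maps at its inputs, inserting the factor $\cU^{n_w}\cV^{n_z}$ along its $\beta_0$ side and $t^{j(\psi)}$ along its $\beta_1$ side. Here $j(\psi)$ is the multiplicity of $\psi$ just to the right of $(\frac12,\frac12)$ minus the multiplicity just to the left. A polygon with no $\beta_0$ side is also weighted by $U^{n_w}$. We write $m_2,m_3,\dots$ for the resulting polygon maps. Define
\[
\phi_v(\cU^a\cV^b)=U^at^{b-a},\qquad\phi_h(\cU^a\cV^b)=U^bt^{b-a},
\]
and put
\[
\rho_v=\theta_v\otimes\phi_v,\qquad\rho_h=\theta_h\otimes\phi_h,\qquad\rho=\rho_v+\rho_h.
\]
The map $\phi_v$ extends to $\cV^{-1}R$, and $\phi_h$ extends to $\cU^{-1}R$. On these larger modules a polygon with input $\rho_v$ still carries the factor $U^{n_w}$, and one with input $\rho_h$ carries $U^{n_z}$. So all the sums below converge.

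\begin{theorem}[Zemke {\cite[Theorem 1.1 and Section 1.2]{Zsurg}}]\label{zemke}
The morphisms $\rho_v$ and $\rho_h$ are cycles. If $v=m_2(\,\cdot\,,\rho_v)$ and $h=m_2(\,\cdot\,,\rho_h)$, then
\[
\CF^-(\alpha,\gamma)\simeq\Cone\big(v+h\colon\CF^-(\alpha,\beta_0^{E_0})\to\CF^-(\alpha,\beta_1^{E_1})\big).
\]
\end{theorem}

This cone is the Ozsv\'ath--Szab\'o mapping cone. The source of $v+h$ is $\bA$, and its target is a product of Floer complexes $B^1_\xi$ of $Y$, indexed by $\cS$. The maps $v$ and $h$ extend to homogeneous homotopy equivalences
\[
v\colon B_\xi\to B^1_\xi,\qquad h\colon\tB_\xi\to B^1_{\xi+\lambda}.
\]
They are the change-of-diagram maps for the basepoints $w$ and $z$, respectively. Composing with homogeneous equivalences $B^1_\xi\simeq k$ gives a choice of $\eps$ and $\teps$, and identifies the cone with $\X$. In this model $\pi$ is still the projection to $\bA$, and
\[
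\pi'_\xi(a,b,\tilde b)=(a,\ vb+h\tilde b).
\]

We need explicit maps in both directions. Each of $\gamma\cap\beta_0$, $\beta_1\cap\gamma'$ and $\beta_0\cap\gamma'$ has one point in $T$. Let $\theta$ be the first, equipped with the inclusion $k\to E_0$. Let $\eta$ be the second, equipped with the projection $E_1\to k\,t^0$. Let $\theta'$ be the third. The following counts underlie Zemke's theorem. We repeat them because we need the terms for $v$ and $h$ separately.

\begin{lemma}\label{counts}
The following relations hold.
\begin{enumerate}
\item $m_2(\theta,\rho)=0$.
\item $m_2(\rho_v,\eta)=\theta'\otimes\pr$ on $\cV^{-1}R$, and $m_2(\rho_h,\eta)=\theta'\otimes\pr$ on $\cU^{-1}R$. In particular $m_2(\rho,\eta)=0$ on $E_0$.
\item $m_3(\theta,\rho,\eta)$ is the top-degree generator of $\CF^-(\gamma,\gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inputs are of top degree on $\Sigma_0$. As in the passage from the torus to higher genus in \cite{Zsurg}, the polygons may therefore be counted in $T$. There they lift to immersed disks in $\mathbb R^2$ with convex corners.

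Consider such a disk with a corner at $\theta_v$. Its sides on $\beta_0$ and $\beta_1$ run from this corner to a common horizontal line. If they crossed on the way, the boundary would have winding numbers of both signs. So they run down to the line $y=0$, and the disk is $\Delta_v$, up to the perturbation $\gamma'$. Likewise a corner at $\theta_h$ gives only $\Delta_h$. Both triangles have $n_w=n_z=j=0$.

Now (1) follows because $\phi_v$ and $\phi_h$ agree on $k$. For (2), the $t^0$-coefficient of each of $\phi_v$ and $\phi_h$ is $\pr$. For (3), the fourth corner must be a point of $\gamma\cap\gamma'$ on the horizontal side of the triangle. There is none on $\Delta_h$. Of the two on $\Delta_v$, exactly one gives a convex corner, namely the one of top degree.
\end{proof}

\subsection{Surgeries on framed knots}
Homology cobordisms, diffeomorphisms and $\iota$ preserve the canonical $\Z/2$-grading of $\CF^-$. The parity of the map of a $2$-handle attached to a rational homology sphere depends only on the sign, or vanishing, of its self-intersection. We shift the $\Z/2$-grading of $X(K)$ so that the triangle map defining $\Gamma$ is even. Every $f_\lambda$ then remains even.

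\begin{theorem}\label{morse}
Let $K$ be a framed knot in an L-space. Up to homotopy there is a unique even chain map $\Theta_K\colon X(K)\to\X(K)$ with
\[
\pi\Theta_K\simeq\Gamma\qquad\text{and}\qquad\Theta_K\Gamma'_\xi\simeq\pi'_\xi\quad\text{for all }\xi.
\]
It is a homotopy equivalence, and $\Theta_{K'}f_\lambda\simeq\X(f_K)\Theta_K$ for every morphism $f\colon K\to K'$.
\end{theorem}

\begin{proof}
\emph{Existence.} In the model above, define
\[
\Theta(x)=\big(m_2(x,\theta),\ m_3(x,\theta,\rho)\big),\qquad\Lambda(a,b)=m_3(a,\rho,\eta)+m_2(b,\eta).
\]
These are chain maps by the associativity relations and Lemma~\ref{counts}(1),(2). They are homogeneous in parity, and $\pi\Theta=\Gamma$ by the definition of the $2$-handle map.

The associativity relation for $(x,\theta,\rho,\eta)$ shows that $m_4(x,\theta,\rho,\eta)$ is a homotopy between $\Lambda\Theta$ and $m_2(\,\cdot\,,m_3(\theta,\rho,\eta))$. By Lemma~\ref{counts}(3), the latter is the change-of-diagram map from $\gamma$ to $\gamma'$. Identifying the two complexes by this map, we have $\Lambda\Theta\simeq\id$. So $\Theta_*$ is a split injection. Its source and target are isomorphic finitely generated $k$-modules, by Theorem~\ref{zemke}, so it is an isomorphism. By Lemma~\ref{cover}, $\Theta$ and $\Lambda$ are inverse homotopy equivalences.

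Next we compute $\Lambda\pi'_\xi$. By definition,
\[
\Lambda\pi'_\xi(a,b,\tilde b)=m_3(a,\rho,\eta)+m_2(vb,\eta)+m_2(h\tilde b,\eta).
\]
Define $L\colon A'_\xi\to X(K)$ by $L(a,b,\tilde b)=m_3(b,\rho_v,\eta)+m_3(\tilde b,\rho_h,\eta)$. The associativity relations for $(b,\rho_v,\eta)$ and $(\tilde b,\rho_h,\eta)$ give
\begin{align*}
(\partial L+L\partial)(a,b,\tilde b)={}&m_3(a,\rho,\eta)+m_2(vb,\eta)+m_2(h\tilde b,\eta)\\
&+m_2(b,m_2(\rho_v,\eta))+m_2(\tilde b,m_2(\rho_h,\eta)).
\end{align*}
By Lemma~\ref{counts}(2), the second line is $(\id\otimes\pr)F_P(b+\tilde b)$. Thus $\Lambda\pi'_\xi\simeq\Gamma'_\xi$, and so $\Theta\Gamma'_\xi\simeq\pi'_\xi$.

\emph{Uniqueness.} If $\Theta'$ is another such map, then $(\Theta+\Theta')\Lambda$ satisfies the hypotheses of Proposition~\ref{rigid}. Hence $\Theta\simeq\Theta'$.

\emph{Naturality.} Put $\delta=\Theta_{K'}f_\lambda\Lambda_K+\X(f_K)$, which is defined by Lemma~\ref{islocal}. Lemma~\ref{natural} and \eqref{eq:compat} give
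\begin{align*}
\pi\delta&\simeq\Gamma f_\lambda\Lambda_K+f_K\pi\simeq f_K\Gamma\Lambda_K+f_K\pi\simeq0,\\
\delta\pi'_\xi&\simeq\Theta_{K'}f_\lambda\Gamma'_\xi+\pi'_{\bar f\xi}f_K\simeq\Theta_{K'}\Gamma'_{\bar f\xi}f_K+\pi'_{\bar f\xi}f_K\simeq0.
\end{align*}
By Proposition~\ref{rigid}, $\delta\simeq0$.
\end{proof}

The map $\Theta$ has the usual behavior with respect to gradings \cite{OSint,OSrat,Zsurg}. Each class of quadrilaterals that it counts is a juxtaposition of a triangle class for $\Gamma$ with one for $v$ or $h$, and both the relative $\spinc$ degree and the Maslov index are additive. So $\Theta$ sends each $\spinc$ summand of $X(K)$ to the part of $\X$ indexed by a coset $\xi+\Z\lambda$. When $Y_\lambda$ is a rational homology sphere, it preserves the absolute grading for which $\Gamma$ has degree zero. This is the standard grading of the mapping cone.

\subsection{Rational surgeries}
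As in \cite[Section 7]{OSrat}, we reduce to a framed knot in a lens space.

\begin{proof}[Proof of Theorem~\ref{main}]
For $q=1$ this is Theorem~\ref{morse}. Otherwise write $p/q=n-r/q$ with $0<r<q$. Perform $q/r$-surgery on an $e$-invariant meridian of $K$ inside $\nu$. This turns $K$ into a knot $\widehat K=K\#O$ in a lens space, where $O$ is the core of a Heegaard solid torus. By a slam dunk, surgery on $\widehat K$ with framing $n$ gives $S^3_{p/q}(K)$. The construction takes place in $\nu$ and is symmetric under $e$. So a morphism $f$ of $K$ gives a morphism $\hat f$ of $\widehat K$, with $\hat f_\lambda=f_{p/q}$.

The first homology of the exterior of $\widehat K$ is $\Z$, with $\mu=q$ and $\lambda=p$. The complex $\CFK(O)$ has zero differential, and it has a basis $o_0,\dots,o_{q-1}$ in consecutive relative $\spinc$ degrees \cite[Section 7]{OSrat}. For degree reasons, a skew equivalence of $\CFK(O)$ as in Definition~\ref{local} must be the map $\sigma\colon o_j\mapsto o_{q-1-j}$.

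Let
\[
E\colon\CFK(K)\otimes_R\CFK(O)\to\CFK(\widehat K)
\]
be the connected sum equivalence of \cite[Section 5]{Zsum}, with the sum formed at a fixed point of $e$. It is the link cobordism map of a pair of pants, divided by three arcs into two hexagons. We claim that $E$ intertwines $\hat f_{\widehat K}$ with $f_K\otimes\id$ if $f_K$ is linear, and with $f_K\otimes\sigma$ if $f_K$ is skew.

For concordances, the argument of Lemma~\ref{natural} applies, since the cobordism defining $E$ is a product over the exterior of $\nu$. For reversal, $e$ preserves the three arcs, exchanges the hexagons, and reverses the orientation of the surface. The claim then follows from diffeomorphism invariance, as in \cite[Theorem 4.1]{DMS}. For conjugation, \cite[Theorem 1.1]{Zsum} gives $\iota_K\otimes\iota_O$ plus a term containing a formal derivative of the differential of $\CFK(O)$, and this term vanishes. That theorem is stated for null-homologous knots. Its proof uses conjugation invariance and the bypass relation \cite[Theorem 1.3 and Lemma 1.4]{Zsum}, which hold for all links; it is applied to $O$ in the same way in \cite{HHSZ}.

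The part of the tensor product in degree $i=qs+j$, where $0\le j<q$, is $A_s(K)\otimes o_j$. Its mapping cone is therefore $\X_{p/q}(K)$. The map $\X(f_K)$ of Theorem~\ref{main} is \eqref{eq:Xf} with $\lambda=p$, where $\bar f(i)=i$ for linear maps and $\bar f(i)=q-1-i$ for skew maps. The theorem follows from Theorem~\ref{morse}, on taking $\Theta_K=\X(E)^{-1}\Theta_{\widehat K}$.
\end{proof}

\section{Local equivalence and correction terms}\label{s:local}

In this section $K\subset S^3$. We first remove the effect of the Sarkar map $\varsigma$, which moves the basepoints once around $K$.

\begin{lemma}\label{sarkar}
On each $A_s$ and each $A'_s$ we have $\varsigma\simeq\id$. On these complexes, $f_K\iota_K\simeq\iota_{K'}f_K$ for every morphism $f\colon K\to K'$.
\end{lemma}

\begin{proof}
The map $\varsigma$ is induced by the product concordance whose parametrization makes one full turn along $K$. On a nonzero integer surgery this concordance induces the identity. So $\X(\varsigma)\simeq\id$ by Theorem~\ref{main}. Fix $s$. The cancellation in Lemma~\ref{cover} shows that for $p\gg0$, the projection is a homotopy equivalence from the summand $[s]$ of $\X_p$ to $A_s$. For $p\ll0$, it shows that $\pi'_s$ is a homotopy equivalence onto that summand. The first claim now follows from \eqref{eq:compat}.

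For the second claim, conjugation commutes with itself, and concordances commute with $\iota_K$ by \eqref{eq:conj}. Reversal changes the direction of the half twist in the definition of $\iota_K$, so it commutes with $\iota_K$ up to a factor of $\varsigma^{\pm1}$.
\end{proof}

Now let $p/q>0$, and write $A_{(i)}=A_{\lfloor i/q\rfloor}(K)$ for the $i$th factor of $\bA$. Let $J$ be a nonempty set of integers, all congruent modulo $p$, with $|i-c|\le p/2$ for each $i\in J$. It has one or two elements. Let $\X_J$ be the quotient complex of $\X_{p/q}(K)$ given by
\[
\X_{\{i\}}=A_{(i)},\qquad\X_{\{i,i+p\}}=\Cone\big(\teps+\eps\colon A_{(i)}\oplus A_{(i+p)}\to k\one_{i+p}\big).
\]
A morphism $f$ induces a map $\X_J(f)\colon\X_J(K)\to\X_{\bar fJ}(K')$, and $\bar fJ$ is a set of the same kind.

\begin{proposition}\label{section}
The projection $\X_{p/q}(K)\to\X_J(K)$ has a grading-preserving section $G_J$, which is a chain map, such that $\X(f_K)G_J\simeq G_{\bar fJ}\X_J(f)$ for every morphism $f$.
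\end{proposition}

\begin{proof}
Following an idea from \cite{HHSZ}, we use $\iota_K$ to extend an element of $\X_J$ in both directions. Let $i_+=\max J$ and $i_-=\min J$. For $m\ge0$, put $s_m^\pm=\lfloor(i_\pm\pm mp)/q\rfloor$. We have $|i_\pm-c|\le p/2$ and $\lfloor(q-1-i)/q\rfloor=-\lfloor i/q\rfloor$. Hence
\[
s^+_m+s^+_{m-1}\ge0\ge s^-_m+s^-_{m-1}\qquad(m\ge1).
\]
We may therefore define linear or skew endomorphisms of $\CFK(K)$ by $g_0^\pm=\id$ and
\[
g^+_m=\cV^{\,s^+_m+s^+_{m-1}}\,\iota_K\,g^+_{m-1},\qquad g^-_m=\cU^{-s^-_m-s^-_{m-1}}\,\iota_K\,g^-_{m-1}.
\]
The map $g_m^\pm$ takes $A_{(i_\pm)}$ to $A_{(i_\pm\pm mp)}$.

For any $a$, the map $\cV^a\iota_K$ is an equivalence from a complex $\tB$ to a complex $B$. So $\eps\cV^a\iota_K\simeq\teps$, and likewise $\teps\,\cU^a\iota_K\simeq\eps$. This gives homogeneous homotopies
\[
\eps g^+_m+\teps g^+_{m-1}=H^+_m\partial,\qquad\teps g^-_m+\eps g^-_{m-1}=H^-_m\partial.
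\]
Each of them is defined on all of $B$ or all of $\tB$, according to its sign and the parity of $m$.

Let $G_J$ be the inclusion of $\X_J$ as a submodule, plus the two maps
\begin{align*}
a&\mapsto\sum_{m\ge1}\big(g^+_m(a)+H^+_m(a)\one_{i_++mp}\big)&&(a\in A_{(i_+)}),\\
a&\mapsto\sum_{m\ge1}\big(g^-_m(a)+H^-_m(a)\one_{i_--(m-1)p}\big)&&(a\in A_{(i_-)}).
\end{align*}
The homotopy relations say that $G_J$ is a chain map. They also force each term to have degree zero. Clearly $G_J$ is a section.

For $i\in J$, let $u_i\colon A'_{(i)}\to\X_J$ be the projection of $\pi'_i$. These maps cover $\X_J$. Indeed, as in Lemma~\ref{cover}, their cone is equivalent to $k^2$ or to the cone of a surjection $k^4\to k$. Moreover
\begin{equation}\label{eq:Gu}
G_Ju_i\simeq\pi'_i+\sum_{\pm\,:\ i=i_\pm}\ \sum_{m\ge1}\pi'_{i\pm mp}\,g^\pm_m .
\end{equation}
To see this, evaluate both sides on $(a,b,\tilde b)$. The components in $\bA$ agree. The difference in each relevant coordinate of $\bB$ is $H^\pm_m(a+\partial b)$ or $H^\pm_m(a+\partial\tilde b)$, according to the domain of $H^\pm_m$. So applying each $H_m^\pm$ to $b$ or to $\tilde b$ gives the homotopy.

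Let $\delta=\X(f_K)G_J+G_{\bar fJ}\X_J(f)$. By Lemma~\ref{sarkar}, on both $A_{(i)}$ and $A'_{(i)}$ we have $f_Kg^\pm_m\simeq g^\pm_mf_K$ if $f_K$ is linear, and $f_Kg^\pm_m\simeq g^\mp_mf_K$ if it is skew. Here the maps on the right are those for $K'$ and $\bar fJ$. The relations on $A_{(i)}$ give $\pi\delta\simeq0$. The relations on $A'_{(i)}$, with \eqref{eq:compat} and \eqref{eq:Gu}, give $\delta u_i\simeq0$. The infinite sums of homotopies involved are defined, because each coordinate of $\X$ receives finitely many terms. Proposition~\ref{rigid} now gives $\delta\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{retract}]
Take $J=\{c\}$. Every morphism preserves this set, and $\X_J=A_0(K)$. Combine Theorem~\ref{main} with Proposition~\ref{section}. After inverting $U$, the homologies of $\X_J$ and of the summand $[c]$ both have rank one, so the section and the projection are inverse isomorphisms there. The grading shifts in the mapping cone do not depend on $K$ \cite[Section 7]{OSrat}.
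\end{proof}

\begin{proof}[Proof of Corollary~\ref{dinv}]
If $\tau$ is a strong inversion, then $\iota_K\tau_K$ is linear and preserves $J=\{i\}$. If $\tau$ is periodic, then $\iota_K\tau_K$ is skew and preserves $J=\{c\}$. In either case the previous proof gives a local equivalence between $(\CF^-(S^3_{p/q}(K),[i]),\iota\tau)$ and a shift of $(A_{(i)},\iota_K\tau_K)$. The maps and homotopies can be taken homogeneous, so they are defined before completion. The correction terms are invariants of local equivalence \cite{HMZ}, and the unknot determines the shift.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{disks}]
Take $p/q=1/n$ and $J=\{\lfloor c\rfloor\}$, so that $\X_J=A_0$. Puncturing $D$ gives a concordance $f$ from $\mathbb U$ to $K$, with $t_D=f_K(1)$ and $t_{D,n}=f_{1/n}(1)$. For the unknot, $\Theta^{-1}G_J$ is a graded equivalence, so it sends $1$ to $1$. Theorem~\ref{main} and Proposition~\ref{section} give $t_{D,n}=(\Theta_K^{-1}G_J)_*(t_D)$.
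\end{proof}

\section{Examples}\label{s:examples}

\subsection{Strongly invertible L-space knots}
\begin{proof}[Proof of Corollary~\ref{lspace}]
For these knots, $\tau_K\simeq\iota_K$ by \cite[Section 8.1]{Mal}. Hence $\X(\tau_K)\simeq\X(\iota_K)$. By Theorem~\ref{main}, the same equivalence $\Theta_K$ carries these two maps to $\tau$ and $\iota$.
\end{proof}

\subsection{The figure-eight knot}
The local class of $\iota\tau$ is not determined by those of $\iota$ and $\tau$.

\begin{example}
The homology of $A_0(4_1)$ is $k\cdot x\oplus\F\cdot y$, with $x$ and $y$ in degree zero, and $\iota_K(x)=x+y$ \cite[Section 8]{HM}. One of the two strong inversions of $4_1$, say $\tau$, has trivial local class on $+1$-surgery \cite[Section 8]{Mal}. It therefore fixes a generator of the tower, and so acts as the identity on $H_*(A_0)$. Then $\iota_K\tau_K$ exchanges $x$ and $x+y$, and it fixes $Ux$. Corollary~\ref{dinv} gives
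\[
\underline d_{\iota\tau}(S^3_{1/n}(4_1))=-2\qquad\text{for all }n\ge1.
\]
For $n=2$, the local classes of $\iota$ and of $\tau$ are both trivial \cite[Section 1.1]{HMSZ}.
\end{example}

\subsection{Knots in other manifolds}
The L-space hypothesis cannot simply be removed from Theorem~\ref{morse}.

\begin{example}\label{sharp}
Let $K$ be the $0$-framed unknot in $Y=\Sigma(2,3,7)$. Let $f$ be the product concordance whose parametrization makes one full turn in the meridional direction. The decorated annulus is the standard one, so $f_K=\id$. The cobordism $W_\lambda$ is the product on $Y\#(S^1\times S^2)$, but its path winds once around a loop $\omega$ that generates the first homology. By \cite[Theorem D]{Zgraph},
\[
f_\lambda\simeq\id+\Phi A_\omega,
\]
where $\Phi$ is the formal $U$-derivative of the differential and $A_\omega$ is the homology action. A minimal model of $\CF^-(Y)$ has a summand $\partial x=Uy$. If $\theta^\pm$ are the generators for $S^1\times S^2$, then $\Phi A_\omega(x\otimes\theta^+)=y\otimes\theta^-$, which is nonzero in $\widehat{\HF}$. So $f_\lambda\not\simeq\id$, and $f_K$ does not determine $f_\lambda$.
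\end{example}

\end{document}
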